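\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Co}{\mathrm{Co}_{\infty}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\CCCC}{\mathfrak C}
\newcommand{\CCC}{\mathcal C}
\newcommand{\PX}{\mathcal P_X}
\newcommand{\Con}{\mathbf C}
\newcommand{\ADE}{\mathrm{ADE}}
\newcommand{\angs}[1]{\langle #1\rangle}

\begin{document}

\title[Ap\'ery--Fermi $K3$ surface]
{The structure of the automorphism group of an Ap\'ery--Fermi $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

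\begin{abstract}
Shimada proved that the automorphism group of an Ap\'ery--Fermi $K3$ surface $X$
is generated by a dihedral group of order $16$ and eight further elements.
We present $\Aut(X)$ by a group of order $48$, six involutions and thirteen short relations.
It follows that the abelianization is $(\ZZ/2\ZZ)^7$, that the minimal number of generators is seven,
and that the optimal number of further elements in Shimada's theorem is six.
\par
We also classify the $\Aut(X)$-orbits of $\ADE$-configurations of smooth rational curves,
previously known up to Milnor number $4$, for all types.
The classification is in terms of subgraphs of the Tutte--Coxeter graph.
We count the orbits for all types $D_m$ and $E_m$.
\end{abstract}
\keywords{K3 surface, automorphism group, Leech lattice}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $X$ be an \emph{Ap\'ery--Fermi $K3$ surface}, that is, the complex $K3$ surface birational to
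\[
\xi_1+\xi_1^{-1}+\xi_2+\xi_2^{-1}+\xi_3+\xi_3^{-1}=s
\]
for a very general $s$.
Shimada~\cite{Sh} tiled the nef-and-big cone of $X$ by the $\Aut(X)$-translates of a polyhedral cone $D_0$,
whose stabilizer $\Aut(X,D_0)$ is dihedral of order $16$.
He deduced that $\Aut(X)$ is generated by $\Aut(X,D_0)$ and eight extra automorphisms~\cite[Theorem~1.1]{Sh},
and he described defining relations on a set of $912$ generators.

Our first result gives the group in closed form.
Let $F=\SSSS_4\times\SSSS_2$ be the stabilizer of $\{5,6\}$ in $\SSSS_6$, and put $c:=(34)(56)\in F$.

\begin{theorem}\label{thm:pres}
The group $\Aut(X)$ is the quotient of the free product of $F$ and six groups of order $2$,
with generators $a,t_1,\dots,t_5$, by the following thirteen relations:
\begin{itemize}
\item[(R0)] $aca=(13)(24)$;
\item[(R1)] $t_1$ commutes with $(23)$, $(34)$, $(56)$, and $\bigl(t_1\,a\,(1234)\,a\bigr)^2=1$;
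\item[(R2)] $t_2$ commutes with $(23)(56)$ and $c$, and $\bigl(t_2\,(56)\,a\,(14)\,a\,(23)\,a\bigr)^2=1$;
\item[(R3)] $t_3$ commutes with $a\,(13)(56)\,a$ and $a\,(24)(56)\,a$;
\item[(R4)] $t_4$ and $t_5$ commute with $c$;
\item[(R5)] $t_1$ commutes with $t_3$.
\end{itemize}
The subgroup $\Aut(X,D_0)$ is $\angs{a,c}$.
\end{theorem}

This yields the optimal form of Shimada's theorem.

\begin{theorem}\label{thm:rank}
The abelianization of $\Aut(X)$ is $(\ZZ/2\ZZ)^7$, and the minimal number of generators of $\Aut(X)$ is $7$.
The group $\Aut(X)$ is generated by $\Aut(X,D_0)$ and six extra automorphisms,
and no five extra automorphisms suffice.
\end{theorem}

For an $\ADE$-type $\tau$, let $\CCCC(\tau)$ be the set of unordered configurations of smooth rational curves
on $X$ with dual graph $\tau$.
In~\cite[Theorem~1.2]{Sh}, the orbits on $\CCCC(\tau)$ are determined for Milnor number $\mu\le4$,
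where the machine computation had to stop.
Our next result covers the whole range $\mu\le18$.
A \emph{marked diagram} is a Dynkin diagram with one distinguished component,
drawn in one of an explicit list of subgraphs of the Tutte--Coxeter graph on $30$ vertices.
The precise definition, the type of a marked diagram, and four elementary moves
are given in Definition~\ref{def:marked}.

\begin{theorem}\label{thm:ADE}
For every $\ADE$-type $\tau$, the set $\CCCC(\tau)/\Aut(X)$ is in bijection with
the set of marked diagrams of type $\tau$ modulo the moves {\rm (M1)--(M4)}.
\end{theorem}

We do not count the classes for every $\tau$, but we do so for the types $D_m$ and $E_m$.

\begin{theorem}\label{thm:DE}
The set $\CCCC(D_m)$ is empty for $m\ge18$. In the other cases we have
\[
\begin{array}{c|ccccc}
\tau& D_{11},\,D_{12},\,D_{16}& \text{other } D_m\ (4\le m\le17)&E_6&E_7&E_8\\ \hline
|\CCCC(\tau)/\Aut(X)|&3&2&2&1&1
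\end{array}
\]
\end{theorem}

Our proofs start from three results of~\cite{Sh}, stated in Section~\ref{subsec:notation},
and need no further machine computation.
The main step toward Theorem~\ref{thm:pres} is to erase one family of walls from Shimada's tessellation.
The new tiles are infinite trees of old ones, and they have only one kind of corner in the ample cone.

\subsection{Previous studies}
The pencil above was studied by Peters and Stienstra~\cite{PS}; see~\cite{Sh} for its history.
Mukai and Ohashi~\cite{MO} found the automorphism group of an Enriques quotient of $X$.
Closed descriptions of infinite automorphism groups of $K3$ surfaces of high Picard number go back to Vinberg~\cite{Vin}.
A small generating set for the Fermat quartic was found recently by Keum, Oguiso and Yu~\cite{KOY}.

Like~\cite{Sh}, we work with Borcherds' method~\cite{Bor1,Bor2}.
The Leech roots around a diagram $D_5$ were described by Borcherds~\cite{Bor1}.
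We recover them in Lemma~\ref{lem:Leech} from the projective plane of order $4$,
which Dolgachev and Kondo~\cite{DK} used for $D_4$.
The graphs of Section~\ref{subsec:marked} are parts of Vinberg's diagrams for unimodular lattices;
see~\cite[Chapter~28]{CS}.
Passing between faces by opposition involutions is an idea of Howlett~\cite{How} and Deodhar~\cite{Deo},
developed by Brink and Howlett~\cite{BH} and by Borcherds~\cite{Bor2}.

\subsection{Plan of this paper}
Section~\ref{sec:Leech} expresses the faces of $D_0$ through the combinatorics of six letters.
Theorems~\ref{thm:pres} and~\ref{thm:rank} are proved in Section~\ref{sec:relations},
and Theorems~\ref{thm:ADE} and~\ref{thm:DE} in Section~\ref{sec:ADE}.

\section{Leech roots and the chamber $D_0$}\label{sec:Leech}
We fix notation in Section~\ref{subsec:notation}, describe the relevant Leech roots in Section~\ref{subsec:TC},
and list the inner faces of $D_0$ in Section~\ref{subsec:inner}.

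\subsection{Notation and known results}\label{subsec:notation}
Groups act from the left, and roots have square-norm $-2$.
Let $L$ be the even unimodular lattice of signature $(1,25)$,
and $\OG^+(L)$ the group of isometries preserving a positive cone.
Let $\Con$ be a chamber of the Weyl group $W(L)$ in this cone, and $\Pi$ its set of simple roots, the \emph{Leech roots}.
By Conway~\cite{Con}, $\Pi$ can be identified with the Leech lattice in such a way that
two roots are orthogonal (resp.\ joined by a simple edge) when their squared distance is $4$ (resp.\ $6$).
Moreover $\OG^+(L)=W(L)\rtimes\Co$, where $\Co$ is the group of affine isometries of the Leech lattice.
The group $\Co$ is transitive on the subdiagrams of type $D_5$; see~\cite[Chapters~23 and~28]{CS} and~\cite{Bor1}.

The faces of $\Con$ are the sets $\Con_K:=\Con\cap K^\perp$, where $K\subset\Pi$ is a Dynkin diagram
(always of finite type).
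The roots orthogonal to $\Con_K$ form the root system with basis $K$.
We write $W(K)$ for the group generated by the reflections in $K$, and $w_K$ for its longest element.
The \emph{opposition} $-w_K$ preserves each component of $K$.
It is non-trivial exactly on components of type $A_n$ ($n\ge2$), $D_n$ ($n$ odd) and $E_6$.

Let $S_X$ be the N\'eron--Severi lattice, $\PX$ its positive cone, $N_X\subset\PX$ the nef-and-big cone,
and $N_X^\circ$ the interior of $N_X$. Put $G:=\Aut(X)$.
We use the following results of~\cite[Sections~3.4 and~3.6]{Sh}.
\begin{itemize}
\item[(A)] $S_X$ is the orthogonal complement of the sublattice $R\subset L$ spanned by a diagram
$J=J_1\sqcup e\subset\Pi$, with $J_1$ of type $D_5$ and $e$ of type $A_2$. We have $D_0=\Con_J\subset N_X$.
\item[(B)] $G$ is the group of isometries of $S_X$ that preserve $N_X$ and act as $\pm1$ on the discriminant group.
\item[(C)] The mirrors of $W(L)$ not containing $\PX$ cut $N_X$ into \emph{chambers}, and $G$ is transitive on them.
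The stabilizer $\Aut(X,D_0)$ of the chamber $D_0$ is dihedral of order $16$.
\end{itemize}
We put
\[
\Gamma:=\{\,g\in\OG^+(L)\mid gJ=J,\ gN_X=N_X\,\}.
\]
Given $gJ=J$, the second condition holds as soon as $g$ maps one point of $N_X^\circ$ into $N_X^\circ$.
We say that $g$ \emph{flips} $J_1$ or $e$ if it induces the non-trivial automorphism of that diagram.
Let $\chi(g)$ be $-1$ if $g\in\Gamma$ flips exactly one of the two, and $1$ otherwise.
A flip acts as $-1$ on the discriminant group of the component, so (B) identifies $G$ with the kernel of $\chi$.

\subsection{The Tutte--Coxeter graph}\label{subsec:TC}
A \emph{duad} is a pair of letters from $\{1,\dots,6\}$,
a \emph{syntheme} is a partition of the letters into three duads,
and a \emph{total} is a set of five synthemes no two of which share a duad.
The incidence graph $\Sigma$ of duads and synthemes is the Tutte--Coxeter graph.
Its vertices are the odd involutions of $\SSSS_6$, and this identifies $\Aut(\Sigma)$ with $\Aut(\SSSS_6)$.
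It is classical that this group is simply transitive on directed paths with five edges,
and that its involutions outside $\SSSS_6$ are all conjugate.

One such involution is the automorphism $a$ given by
\[
\begin{array}{lll}
(12)\mapsto(13)(24)(56),&(23)\mapsto(15)(26)(34),&(34)\mapsto(14)(23)(56),\\
(45)\mapsto(13)(26)(45),&(56)\mapsto(12)(34)(56).
\end{array}
\]
It fixes $(12)(34)$, and it satisfies
\begin{equation}\label{eq:a}
\begin{array}{ll}
(14)\leftrightarrow(16)(25)(34),&(46)\leftrightarrow(15)(24)(36),\\
c\leftrightarrow(13)(24),&(3546)\leftrightarrow(1234)^{\pm1}.
\end{array}
\end{equation}

We call $x\in\Pi$ a \emph{$D$-root} if $J_1\cup x$ has type $D_6$, and an \emph{$E$-root} if it has type $E_6$.
Let $P$ be the stabilizer of $J_1$ in $\Co$. Subscripts on $P$ denote stabilizers.

\begin{lemma}\label{lem:Leech}
{\rm (1)} The Leech roots orthogonal to $J_1$ form the graph $\Sigma$.

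{\rm (2)} There are $12$ $D$-roots: the six letters, each joined to the duads containing it,
and the six totals, each joined to its synthemes.

{\rm (3)} There are $40$ $E$-roots. The six synthemes matching a triple $T$ of letters with its complement
fall into two parity classes. An $E$-root is given by $T$ and one of these classes,
and it is joined to the three duads in $T$ and the three synthemes of the class.

{\rm (4)} We have $P=\Aut(\Sigma)$. An element of $\SSSS_6$ flips $J_1$ if and only if it is odd, and $a$ flips $J_1$.
\end{lemma}

\begin{proof}
We use the standard coordinates of the Leech lattice, with inner product $\frac18\sum\lambda_i\lambda_i'$,
indexed by the union $\Omega$ of $\{\mathrm I,\mathrm{II},\mathrm{III}\}$ and the projective plane of order $4$
\cite[Chapters~10 and~11]{CS}. Let $\nu_A$ be the characteristic vector of $A\subset\Omega$.
We may take $J_1$ to consist of $0$, the three vectors $b_i=\nu_\Omega+4\nu_i$ ($i=\mathrm I,\mathrm{II},\mathrm{III}$),
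and $2\nu_O$, where $O=\{\mathrm{II},\mathrm{III}\}\cup H$ is an octad and $H=\{1,\dots,6\}$ is a hyperoval.

A vector $\lambda$ extending $J_1$ to a Dynkin diagram has norm $4$,
and its products with the $b_i$ are $3,3,3$ or a permutation of $2,3,3$.
Going through the three shapes of minimal vectors, we find that
either $\lambda=\nu_\Omega-4\nu_p$ for a point $p$ of the plane,
or $\lambda=2\nu_{O'}$ for an octad $O'$ containing at least two of $\mathrm I,\mathrm{II},\mathrm{III}$.
Two points are orthogonal. A point is joined to the octads containing it and is orthogonal to the others.
Two octads are orthogonal or joined when they share $4$ or $2$ elements, respectively.

Thus the roots orthogonal to $J_1$ are the secants of $H$ (duads) and the points outside $H$ (synthemes).
The $D$-roots are the points of $H$ and the lines missing $H$.
The $E$-roots are the $2\cdot20$ octads through $\mathrm I$, one of $\mathrm{II},\mathrm{III}$, and a triple $H\setminus T$.
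The stabilizer of $\mathrm I$, $\{\mathrm{II},\mathrm{III}\}$ and $H$ in $M_{24}$ is $\SSSS_6$,
and its odd elements exchange $\mathrm{II}$ and $\mathrm{III}$.
An $E$-root is therefore fixed by the even permutations preserving $T$.
Their orbits on synthemes are the two parity classes and a set of size $9$,
so the three synthemes in the octad form a parity class.
The secants that miss the octad in the plane are then the duads in $T$. This proves (1)--(3).

The adjacency matrix of $\Sigma$ has the eigenvalue $2$ with multiplicity $9$,
so $\Sigma$ spans $J_1^\perp$ rationally.
An element of $P$ trivial on $\Sigma$ is thus trivial on the discriminant group of $J_1^\perp$, and hence on $J_1$.
Therefore $\SSSS_6\subset P\subset\Aut(\Sigma)$.
The stabilizer of $D_0$ in $\Gamma$ preserves $\Con$, so it equals $P_e$.
By (C), the group $\Aut(X,D_0)\subset P_e$ has an element of order $8$ and is generated by involutions.
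It therefore contains an involution outside $\SSSS_6$.
This involution flips $e$, hence it flips $J_1$, and so does its conjugate $a$.
\end{proof}

After renaming the letters, we have
\[
e=\{v,v'\},\qquad v:=56,\qquad v':=12.34.56 .
\]
The even permutations fixing $e$ form the group $B:=\angs{c,(13)(24)}$ of order $8$, and $\Aut(X,D_0)=\angs{a,c}$.

For a $D$-root or an $E$-root $x$, let $\Sigma_x\subset\Sigma$ be the graph of vertices orthogonal to $x$.
For a $D$-root, it is the Petersen graph with each edge subdivided once.
For an $E$-root, it is $K_{3,3}$ with each edge subdivided twice,
and its trivalent duads are those disjoint from $T$.
In this case we call an edge with two bivalent ends a \emph{middle edge}.

\begin{lemma}\label{lem:E6}
For an $E$-root $x$, the stabilizer of $J_1\cup x$ in $\Co$ is $\Aut(\Sigma_x)$.
The subgroup acting trivially on $J_1\cup x$ is $P_x$, and it has index $2$.
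\end{lemma}

\begin{proof}
The group $P$ is transitive on $E$-roots, so $|P_x|=36$ and $\Co$ is transitive on pairs $D_5\subset E_6$.
Hence the stabilizer has order $72=|\Aut(\Sigma_x)|$.
A null vector of the Gram matrix of $\Sigma_x$ is linear along each subdivided edge
and restricts to a null vector of the adjacency matrix of $K_{3,3}$.
So $\Sigma_x$ has rank $24-4=20$, and the action is faithful as in the previous proof.
\end{proof}

\subsection{Inner faces}\label{subsec:inner}
The faces of $D_0$ are the $\Con_K$ with $K\supset J$.
Such a face is \emph{inner}, that is, it meets $N_X^\circ$,
if and only if no root of the root system of $K$ is orthogonal to $J$.
The inner walls therefore have types
\[
D_5+A_3,\qquad D_6+A_2,\qquad E_6+A_2,\qquad D_8,\qquad E_8 .
\]
Their numbers are $4$, $8$, $24$, $4$, $16$.
In~\cite{Sh} they are the sets $o_3$, $o_4$, $o_5\cup o_6\cup o_7$, $o_8$, $o_9\cup o_{10}$.
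Since $A_4$ has a root orthogonal to $A_2$, and $D_7$ and $E_7$ have roots orthogonal to $D_5$,
the inner faces of codimension $2$ have types
\[
D_5+D_4,\qquad D_6+A_3,\qquad E_6+A_3,\qquad D_9 .
\]

\section{Generators and relations}\label{sec:relations}
We introduce a coarser tessellation in Section~\ref{subsec:cells}.
We find the stabilizer of a tile in Section~\ref{subsec:GQ} and the stabilizers of its walls in Section~\ref{subsec:walls}.
These are assembled in Section~\ref{subsec:proofs}.

\subsection{Cells}\label{subsec:cells}
Consider the hyperplanes of $\PX$ that are cut out by mirrors of $W(L)$ and meet $N_X^\circ$.
By (C), the roots of $L$ orthogonal to such a hyperplane form a system of one of the five types above.
We call the hyperplane \emph{minor} if the type is $D_5+A_3$, and \emph{major} otherwise.
The hyperplanes through an inner face of codimension $2$ are as follows.
\begin{itemize}
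\item Type $D_5+D_4$: three minor hyperplanes. Six chambers surround the face.
\item Type $D_6+A_3$ or $E_6+A_3$: one minor and one major hyperplane.
\item Type $D_9$: two minor hyperplanes, and two perpendicular major ones of types $D_8$ and $D_6+A_2$.
\end{itemize}
For the last case, note that $J^\perp$ is $\{(0^5,y,y,y,z)\}$ in the standard coordinates of $D_9$.
The four hyperplanes are $y=\pm z$, $y=0$ and $z=0$.

The major hyperplanes cut $N_X^\circ$ into convex \emph{cells}, on which $G$ is transitive.
Let $Q$ be the cell containing the interior of $D_0$.
Its stabilizer $G_Q$ is transitive on the chambers in $Q$.
A wall of $Q$ is convex and is tiled by walls of chambers, which meet along faces of type $D_6+A_3$ or $E_6+A_3$.
In particular, a wall of $Q$ of type $D_8$ or $E_8$ is a wall of a single chamber.

If $x$ is a $D$-root or an $E$-root with $e\subset\Sigma_x$, we put $Q_x:=Q\cap x^\perp$.
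The chambers of $Q$ with a wall in $Q_x$ are said to lie \emph{along} $Q_x$.
They are connected under adjacency.
The neighbors of $D_0$ among them correspond to the paths in $\Sigma_x$ that have three vertices and contain $e$.

\subsection{The stabilizer of a cell}\label{subsec:GQ}
Let $\pi\colon W(\Sigma)\rtimes P\to P$ be the projection,
and let $\St(v)$ be the diagram $D_4$ formed by $v$ and its neighbors in $\Sigma$.
The stabilizer $\Gamma_v$ in $\Gamma$ of the inner face $\Con_{J_1\cup\St(v)}$ consists of the elements of
$W(\St(v))\rtimes P_v$ preserving $e$.
The three edges of $\St(v)$ are conjugate under $W(\St(v))$,
and the stabilizer of $e$ in this Weyl group is generated by the involution
\[
m:=w_e\,w_{\St(v)},\qquad\text{for which }\chi(m)=-1 .
\]
Hence $\Gamma_v=\angs m\times(G\cap\Gamma_v)$, and $\pi$ maps $G\cap\Gamma_v$ isomorphically onto $P_v=F$.
We write $[p]\in G$ for the lift of $p\in F$.
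\emph{These lifts form the subgroup $F$ of Theorem~\ref{thm:pres}.}
In this section, a permutation without brackets denotes an element of $P$.

In the same way, $p\in P_{v'}$ has the lift $[p]':=a\,[apa]\,a\in G\cap\Gamma_{v'}$.
We have $[p]=[p]'=p$ for $p\in B$, and $m=[(56)]\cdot(56)$.
If an odd permutation $p$ reverses a path $U=(v,v',d)$ of $\Sigma$, then
\begin{equation}\label{eq:lift}
[p]'=w_e\,w_U\,p ,
\end{equation}
because the right side flips both $J_1$ and $e$.
This element maps $D_0$ to its neighbor across the wall $\Con_{J_1\cup U}$.

\begin{proposition}\label{prop:GQ}
We have $G_Q=F*_B\angs{a,c}$. That is, $G_Q$ is obtained from $F$ by adjoining an involution $a$ subject to {\rm (R0)}.
\end{proposition}

\begin{proof}
The $2$-complex dual to the tiling of the interior of $Q$ by chambers is simply connected.
Its $2$-cells are hexagons, dual to the faces of type $D_5+D_4$.
Each edge lies on exactly one hexagon, because a path in $\Sigma$ with three vertices lies in exactly one $D_4$.
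Retracting each hexagon onto the cone over its vertices,
we see that the incidence graph of chambers and hexagons is a tree.
The involution $a$ exchanges the two hexagons at $D_0$, so $G_Q$ is transitive on the edges of this tree.
The stabilizers of one edge and of its ends are $B$, $F$ and $\angs{a,c}$, which gives the amalgam.
The relation $(ac)^8=1$ follows from (R0).
\end{proof}

\subsection{The walls of a cell}\label{subsec:walls}

\begin{proposition}\label{prop:walls}
The group $G_Q$ has five orbits on the walls of $Q$.
They have representatives with the following types and stabilizers:
\[
\begin{array}{ll}
D_6+A_2:&M_1=\angs{\,[(23)],\ [(34)],\ [(56)],\ a[(1234)]a\,},\\
E_6+A_2:&M_2=\angs{\,[(23)(56)],\ c,\ k\,},\quad k:=[(56)]\,a\,[(14)]\,a\,[(23)]\,a,\\
D_8:&M_3=\angs{\,a[(13)(56)]a,\ a[(24)(56)]a\,},\\
E_8:&M_4=M_5=\angs c .
\end{array}
\]
For each $i$ there is an involution $t_i\in G$ that preserves the $i$th wall and exchanges its two sides.
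These involutions can be chosen to satisfy {\rm (R1)--(R5)}.
\end{proposition}

\begin{proof}
Every wall of $Q$ is $G_Q$-equivalent to one that contains a wall of $D_0$. We put
\[
U:=(v,v',12),\qquad p_0:=(15)(26)(34),\qquad u:=[p_0]'=a[(23)]a .
\]
By~\eqref{eq:lift}, the involution $u=w_ew_Up_0$ exchanges $D_0$ with its neighbor $D'$ across $\Con_{J_1\cup U}$.

\smallskip
\emph{Type $D_6+A_2$.}
The $D$-roots orthogonal to $e$ are the letters $1,2,3,4$ and four totals, and $\angs{a,c}$ is transitive on them.
Let $x$ be the letter $1$. Its stabilizer in $\angs{a,c}$ is $\angs c$.
The chamber $D_0$ has three neighbors along $Q_x$:
two in the hexagon at $v$, and one given by the path $(v,v',34)$.

The group $\angs{[(23)],[(34)],[(56)]}$ fixes $x$, since $\St(v)\subset\Sigma_x$.
It has order $12$ and meets $P_e$ in $\angs c$, so it is transitive on the six chambers of the hexagon.
By~\eqref{eq:a} and~\eqref{eq:lift}, the element $[(3546)]'=a[(1234)]^{\pm1}a$ fixes $x$
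and maps $D_0$ to the third neighbor.
Thus $M_1$ is transitive on the chambers along $Q_x$. It contains $c$, so it is the full stabilizer of $Q_x$ in $G_Q$.

The element $r:=w_{J_1}w_{J_1\cup x}$ flips $J_1$, fixes $e$ pointwise, and acts on $S_X$ as the reflection in $x^\perp$.
It commutes with $W(\Sigma_x)\rtimes P_x$, which contains $M_1$ and $(56)$.
So $t_1:=r\cdot(56)$ is an involution in $G$ that exchanges the sides of $Q_x$.
It acts on $M_1$ as conjugation by $(56)$.
This fixes the first three generators and inverts $[(3546)]'$, which is (R1).

\smallskip
\emph{Type $E_6+A_2$.}
Let $y$ be an $E$-root with $e\subset\Sigma_y$.
If $e$ is a middle edge of $\Sigma_y$, we apply~\eqref{eq:lift} to the path $(v,v',d)$ of $\Sigma_y$.
This replaces $y$ by $py$, and $e$ is not a middle edge of $\Sigma_{py}$.
Applying $a$ if necessary, we may then assume that $v$ is trivalent in $\Sigma_y$.
The eight such roots $y$ are those with $T\subset\{1,2,3,4\}$, and $F$ is transitive on them.
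So there is one orbit of walls.

Let $x$ be the $E$-root with $T=\{2,3,4\}$ that is joined to $12.35.46$.
Then $\St(v)$ and $U$ lie in $\Sigma_x$, and
\[
P_x\cap P_v=\angs{(23)(56),c}\cong\SSSS_3,\qquad P_x\cap P_e=\angs c .
\]
Put $S:=\angs{[(23)(56)],c}$.
The group $S\times\angs m$ fixes $x$ and is transitive on the hexagon at $v$.
The third neighbor of $D_0$ along $Q_x$ is $D'$.

The root $x':=ux=p_0x$ has $T=\{3,4,6\}$ and is joined to $14.23.56$, and $e$ is a middle edge of $\Sigma_{x'}$.
Consider $f_0:=(56)\,a\in P_e$. It satisfies $\chi(f_0)=-1$ and $f_0^2=(12)(34)$.
It maps the duads $34$ and $46$ to $14.23.56$ and $16.24.35$.
So it exchanges the three duads and the three synthemes joined to $x'$, and hence it fixes $x'$.
Therefore $f:=uf_0u$ fixes $x$ and $D'$, and it exchanges the two neighbors of $D'$ along $Q_x$. Also $f^2=c$.

It follows that $\angs{S,m,f}$ carries every chamber along $Q_x$ to $D_0$ or to $D'$.
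No element of $\Gamma$ preserving $Q$ and $Q_x$ maps $D_0$ to $D'$,
since these chambers have three and two neighbors along $Q_x$.
Hence $\angs{S,m,f}$ is the stabilizer of $(Q,Q_x)$ in $\Gamma$.
By Schreier's lemma with the transversal $\{1,m\}$,
the kernel of $\chi$ on this group is generated by $S$, $mf$ and $fm=c\,(mf)^{-1}$.
This kernel is $M_2$, because~\eqref{eq:a} gives
\[
mf=[(56)]\cdot(56)u(56)\cdot a\,u=[(56)]\cdot[(16)(25)(34)]'\cdot a\,u=k .
\]

Let $q\in\Aut(\Sigma_x)\subset\Co$ exchange the trivalent vertices $15$ and $16$ and fix the other four.
It fixes a path with six edges pointwise, so $q\notin P_x$.
By Lemma~\ref{lem:E6}, the element $t:=w_{J_1}w_{J_1\cup x}\,q$ acts as $-w_{J_1}$ on the span of $J_1\cup x$,
and as $q$ on its orthogonal complement.
Thus $t$ is an involution in $\Gamma$ with $\chi(t)=-1$ that exchanges the sides of $Q_x$.
Conjugation by $t$ agrees with conjugation by $q$ on $W(\Sigma_x)\rtimes P_x$, a group that contains $S$, $m$ and $f$.
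Since $q$ fixes $\St(v)$ pointwise and commutes with $P_x\cap P_v$, the element $t$ commutes with $S$ and $m$.

We claim that $tft=f^{-1}$.
Since $q$ fixes $U$ pointwise, $t$ preserves the tile $D_0\cap x^\perp$ and the adjacent tile $D'\cap x^\perp$.
So $tft$ lies in the stabilizer $uP_eu$ of $D'$, on which $\pi$ is injective.
The stabilizer of the middle edge $\{v',12\}$ in $\Aut(\Sigma_x)$ is dihedral of order $8$.
It contains the element $\pi(f)\in P_x$ of order $4$, and it contains $q\notin P_x$.
Hence $q\pi(f)q=\pi(f)^{-1}$, which proves the claim.
The involution $t_2:=tm\in G$ commutes with $S$, and $t_2kt_2=f^{-1}m=k^{-1}$. This is (R2).

\smallskip
\emph{Types $D_8$ and $E_8$.}
If $K\supset J$ has one of these types, then $w_Jw_K$ flips both $J_1$ and $e$.
So it belongs to $G$, and it acts on $S_X$ as the reflection in the wall $\Con_K$.
This reflection commutes with the stabilizer of the wall.

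The four walls of $D_0$ of type $D_8$ come from the letters $5,6$ and the two totals containing $v'$.
They form one orbit of $\angs{a,c}$, and the letter $5$ has stabilizer $V=\angs{(12)(34),(13)(24)}$.
As a representative we take the image under $u$ of the wall given by $5$, and we let $t_3$ be the reflection in it.
Since $aVa=\angs{(12)(56),(34)(56)}$, its stabilizer $uVu$ is $M_3$. This gives (R3).

Let $K$ be the diagram of type $D_9$ formed by $J_1$, the letter $1$ and $U$.
We have $u\Con_K=\Con_{p_0K}$, and $p_0K$ contains the letter $5$.
So the mirrors of $r$ and $t_3$ are the two major hyperplanes through $\Con_K$.
They are perpendicular, and $(56)$ preserves each of them. This gives (R5).

The $16$ walls of $D_0$ of type $E_8$ come from the $E$-roots joined to $v$ or to $v'$; no $E$-root is joined to both.
Consider the two $E$-roots with $T=\{1,5,6\}$.
An element of $\angs{a,c}$ mapping one of them to either of them lies in $B$ and preserves $T$.
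So it lies in $\angs c$, which fixes both.
These roots therefore represent two orbits of size $8$.
The reflections $t_4,t_5$ in the corresponding walls satisfy (R4).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:pres} and~\ref{thm:rank}}\label{subsec:proofs}
We use the following case of Brown's theorem~\cite[Theorem~1]{Br}.
Let a group act on a simply connected $2$-complex, transitively on vertices, with every edge inverted by some element.
Then the group is obtained from the stabilizer of a vertex in two steps.
First, for each orbit of edges, one amalgamates with it the stabilizer of an edge at that vertex along their intersection.
Second, one adds the boundary relation of one $2$-cell from each orbit.

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
Take the $2$-complex dual to the decomposition of $N_X^\circ$ into cells.
It is simply connected, because $N_X^\circ$ is convex and the arrangement is locally finite.
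The vertex group is given by Proposition~\ref{prop:GQ}.
By Proposition~\ref{prop:walls}, there are five orbits of edges, with stabilizers $M_i\rtimes\angs{t_i}$.
Amalgamating these adds the involutions $t_i$ and the relations (R1)--(R4).

The $2$-cells are squares, dual to the crossings of two major hyperplanes.
Each crossing contains a face of type $D_9$ that lies on a wall of type $D_6+A_2$ of some chamber.
Modulo $G$, this is the wall of $D_0$ given by the letter $1$.
That wall has only one face of type $D_9$, since $12$ is the only vertex of $\Sigma$ joined to both $1$ and $e$.
So there is one orbit of squares, and its boundary relation is $(t_1t_3)^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\varepsilon_1,\dots,\varepsilon_7$ be a basis of $(\ZZ/2\ZZ)^7$.
Send $\SSSS_4\subset F$ to $0$, and send $[(56)],a,t_1,\dots,t_5$ to $\varepsilon_1,\dots,\varepsilon_7$.
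All relations of Theorem~\ref{thm:pres} are respected, so we obtain a surjection $G\to(\ZZ/2\ZZ)^7$.

It remains to adjust this map on $F$, because (R0) requires $c$ and $(13)(24)$ to have the same image.
Here $\SSSS_4$ must be taken to be the subgroup of \emph{even} permutations in $F$,
which is a complement to $\angs{(56)}$.
In other words, an element of $F$ is sent to $\varepsilon_1$ if it is odd and to $0$ if it is even.
With this choice both sides of (R0) map to $0$,
and every other relator is a commutator or a square, so the surjection is well defined.
It shows that $G$ needs at least seven generators.
The image of $\angs{a,c}$ has order $2$, so at least six extra automorphisms are needed.

Conversely, put $b:=[(234)(56)]$.
Then $b^3=[(56)]$, while $b^2$ and $(ac)^2=(13)(24)\,c$ induce a $3$-cycle and a $4$-cycle on $\{1,2,3,4\}$.
So $\angs{b,ac}$ contains $F$, and hence also $a$.
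Thus $ac,b,t_1,\dots,t_5$ generate $G$, and the first of them lies in $\Aut(X,D_0)$.
Finally, $G$ is generated by involutions, so its abelianization is an elementary abelian $2$-group,
and by the above its rank is $7$.
\end{proof}

\begin{remark}
Let $g^{[3]},\dots,g^{[10]}$ be the geometric generators of~\cite[Section~4]{Sh}.
The group generated by $\Aut(X,D_0)$ and $g^{[3]}$ is transitive on the chambers of $Q$, so it equals $G_Q$.
By Proposition~\ref{prop:walls}, the six extra automorphisms can thus be taken to be
$g^{[3]},g^{[4]},g^{[5]},g^{[8]},g^{[9]},g^{[10]}$.
\end{remark}

\section{Orbits of $\ADE$-configurations}\label{sec:ADE}
We define marked diagrams in Section~\ref{subsec:marked},
and prove Theorems~\ref{thm:ADE} and~\ref{thm:DE} in Sections~\ref{subsec:ADEproof} and~\ref{subsec:DEproof}.
By convention $A_0=D_0=D_1=\emptyset$, $D_2=2A_1$ and $D_3=A_3$ as $\ADE$-types.

\subsection{Marked diagrams}\label{subsec:marked}
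For a Dynkin diagram $K\subset\Pi$, let $Y(K)$ be the graph of Leech roots orthogonal to $K$,
equipped with the action of the stabilizer of $K$ in $\Co$.

Modulo $\Co$, a diagram $D_n$ with $n\ge6$ consists of $J_1$, the letter $6$, and a path in $\Sigma$.
Each time the path is lengthened, the new vertex is one of those deleted from $Y(K)$ at the previous step,
and its neighbors are deleted in turn.
The stabilizer is transitive on the possible new vertices, except in the step from $D_{15}$ to $D_{16}$.
Starting the path with $56$, $12.34.56$, $12$, $12.35.46$, $35$, we obtain the following graphs $Y_n=Y(D_n)$.
\begin{itemize}
\item $Y_6$ is the subdivided Petersen graph.
\item $Y_7$ is the complete graph on four vertices with each edge subdivided three times.
\item $Y_8$ is a cycle $y_0,\dots,y_{15}$ with a leaf $z_i$ attached to $y_i$ for $i=0,4,8,12$.
\item $Y_9=Y_8\setminus\{z_0,z_8\}$, $\;Y_{10}=Y_9\setminus\{y_0\}$, and $Y_{11}=Y_{10}\setminus\{y_1,y_{15}\}$.
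\item For $12\le n\le22$, $Y_n$ is $Y_{11}$ without $y_2,\dots,y_{n-10}$, and also without $z_4$ if $n\ge15$.
\item The second orbit of diagrams $D_{16}$, for which the path ends at $z_4$, gives a copy $Y'_{16}$ of $Y_{15}$.
This path cannot be lengthened.
\end{itemize}
For $n\ge23$ the graph has no edge.
The group is $\Aut(Y_n)$ for $n\le11$, and it is trivial for $n\ge12$.

Starting from an $E$-root instead, we find one orbit of diagrams of each type $E_6$, $E_7$, $E_8$.
We have $Y(E_6)=\Sigma_x$.
The graph $Y(E_7)$ is an $18$-cycle with three equally spaced leaves, which are permuted transitively.
The graph $Y_E:=Y(E_8)$ is a path with $17$ vertices, with a leaf at the third vertex from each end.
Its group is $\Aut(Y_E)$, of order $2$.

The \emph{boards} are the following graphs with their groups. Each is assigned a type $\tau_Y$.
\[
\begin{array}{c|cccc}
Y&\Sigma&Y_n\ (7\le n\le22)&Y'_{16}&Y_E\\ \hline
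\tau_Y&\emptyset&D_{n-5}&D_{11}&A_3
\end{array}
\]

\begin{definition}\label{def:marked}
A \emph{marked diagram} consists of a board $Y$, an induced subgraph $Z\subset Y$ that is a Dynkin diagram,
and a component $Z_0$ of $Z$ of type $A_2$, $E_6$, $E_7$ or $E_8$.
If $Y=\Sigma$ and $Z_0$ has type $A_2$, an orientation of the edge $Z_0$ is also part of the data.
The \emph{type} of the marked diagram is the sum of $\tau_Y$, the type of $Z\setminus Z_0$,
and $\emptyset$, $2A_2$, $A_5$ or $E_6$ according as $Z_0$ has type $A_2$, $E_6$, $E_7$ or $E_8$.

The \emph{moves} are as follows. Instructions on the orientation apply only when there is one.
\begin{itemize}
\item[(M1)] Apply an element of the group of $Y$. If it flips $J_1$ (see Lemma~\ref{lem:Leech}), also reverse the orientation.
\item[(M2)] Suppose that $y\in Y\setminus Z$, and that the component of $y$ in $Z\cup y$ is a path containing $Z_0$.
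Add $y$, slide the edge $Z_0$ to the other end of the path keeping its direction, and delete the third vertex from that end.
\item[(M3)] If $Y=\Sigma$ and $Z\subset\Sigma_x$ for an $E$-root $x$,
apply an element of $\Aut(\Sigma_x)\setminus P_x$ and reverse the orientation.
\item[(M4)] Reverse the orientation, provided that one of the following exists:
a vertex $y\in\Sigma\setminus Z$ whose component in $Z\cup y$ has type $D$ and contains $Z_0$;
a $D$-root with no neighbor in $Z$;
or an $E$-root whose only neighbor in $Z$ is an isolated vertex of $Z$.
\end{itemize}
\end{definition}

\subsection{Proof of Theorem~\ref{thm:ADE}}\label{subsec:ADEproof}
Let $\varphi$ be a face of a chamber in $N_X$.
The smooth rational curves orthogonal to $\varphi$ form a basis $\CCC(\varphi)$
of the system of roots of $S_X$ orthogonal to $\varphi$.
We call $\varphi$ \emph{full} if its codimension is $|\CCC(\varphi)|$.
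For $\CCC\in\CCCC(\tau)$, the convex set $N_{\CCC}:=N_X\cap\CCC^\perp$ is a face of $N_X$
of codimension $|\CCC|$; see~\cite[Section~5.3]{Sh}.
It is tiled by the full faces $\varphi$ with $\CCC(\varphi)=\CCC$,
and any two tiles are connected by a chain of adjacent ones.
So $\CCCC(\tau)/G$ is the set of $G$-orbits of full faces of type $\tau$, taken modulo adjacency inside the sets $N_{\CCC}$.

\smallskip
\emph{Step 1: the $G$-orbits of full faces are the marked diagrams modulo {\rm (M1)}.}
Given $\varphi$, choose $w\in W(L)$ with $w\varphi=\Con_K$, and let $\iota\colon R\to\ZZ K$ be the restriction of $w$.
We consider the pair $(K,\iota)$ up to the action of $\Co$,
and up to replacing $\iota$ by $\pm w'\iota$ with $w'\in W(K)$.
Two faces give equivalent pairs if and only if they are related by an element of $\OG^+(L)$ acting as $\pm1$ on $R$.
By (B), these elements induce the group $W(S_X)\rtimes G$ on $S_X$.
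No two distinct points of $N_X$ are $W(S_X)$-equivalent,
so the class of the pair is a complete invariant of the $G$-orbit of $\varphi$.

The type of $\CCC(\varphi)$ is that of the system of roots of $\ZZ K$ orthogonal to $\iota(R)$.
It is read off from the following standard list of orthogonal root systems:
\begin{equation}\label{eq:perp}
\begin{array}{l|l|l}
\text{subsystem}&\text{ambient system}&\text{orthogonal system}\\ \hline
D_5&D_n,\ E_6,\ E_7,\ E_8&D_{n-5},\ \emptyset,\ A_1,\ A_3\\
A_2&A_n\ (n\ge3),\ D_n,\ E_6,\ E_7,\ E_8&A_{n-3},\ D_{n-3},\ 2A_2,\ A_5,\ E_6\\
D_5+A_2&D_n,\ E_8&D_{n-8},\ \emptyset
\end{array}
\end{equation}
Thus $\varphi$ is full if and only if $\iota(J_1)$ and $\iota(e)$ lie in the spans of different components $K_1$ and $K_2$ of $K$,
where $K_1$ has type $D_5$, $D_n$ ($n\ge7$) or $E_8$, and $K_2$ has type $A_2$, $E_6$, $E_7$ or $E_8$.

In each of these cases the subsystem $D_5$ or $A_2$ is unique up to $W(K_i)$.
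If it is a proper subsystem, its flip is induced by $W(K_i)$, as one sees inside $D_6$ or $D_4$.
Hence $\iota$ is determined up to $\pm W(K)$ by $K_1$ and $K_2$, unless they have types $D_5$ and $A_2$.
In that case there are two classes.
We distinguish them by normalizing $\iota$ so that it is the identity on $J_1=K_1$ and maps $e$ onto $K_2$,
and then orienting $K_2$ from $\iota(v)$ to $\iota(v')$.

The board $Y(K_1)$, with $Z=K\setminus K_1$ and $Z_0=K_2$, is now a marked diagram of the same type as $\CCC(\varphi)$.
It is well defined up to (M1).
Every marked diagram arises in this way.
Indeed, we can choose $\iota$ with $\iota(J)\subset K$.
By Lemma~\ref{lem:Leech}, it extends to some $p\in\Co$, and we take $\varphi=\Con_{p^{-1}K}$.

\smallskip
\emph{Step 2: adjacency is given by {\rm (M2)--(M4)}.}
The walls of a full face $\varphi$ correspond to the Dynkin diagrams $K^+=K\cup x\subset\Pi$.
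Such a wall meets the relative interior of $N_{\CCC(\varphi)}$ if and only if
$\ZZ K^+$ has no more roots orthogonal to $\iota(R)$ than $\ZZ K$ has.
We then call $x$ \emph{admissible}.
Put $\theta:=-w_{K^+}$.
The tile on the other side of $\Con_{K^+}$ in $K^\perp$ is $w_{K^+}\Con_{\theta K}$ (compare~\cite[Lemma~3.4]{Bor2}).
So the adjacent face has the pair $(\theta K,\theta\iota)$.

Let $\Delta$ be the component of $x$ in $K^+$. We find the admissible $x$ from~\eqref{eq:perp}.
If $\Delta$ contains neither $K_1$ nor $K_2$, then $x$ is itself a new orthogonal root.

Suppose that $\Delta$ contains $K_2$ but not $K_1$.
Then $x$ is admissible exactly when $K_2$ has type $A_2$ and the inclusion $\Delta\setminus x\subset\Delta$ is
$A_2+A_j\subset A_{j+3}$ ($j\ge0$) or $A_2+D_j\subset D_{j+3}$ ($j\ge2$).
The map $\theta$ reverses the path in the first case.
In the second case it preserves $K$ and fixes $K_2$ pointwise.
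If $K_1=J_1$, then $\theta$ also flips $J_1$, so normalizing $\theta\iota$ reverses the orientation once more.
We obtain (M2) and the first case of (M4).

Suppose that $\Delta$ contains $K_1$ but not $K_2$.
Then $x$ is admissible exactly when $K_1$ has type $D_5$ and $\Delta$ has type $D_6$, $E_7$ or $E_6$.
For $D_6$ and $E_7$, the map $\theta$ is trivial on $\Delta$ and reverses the edge $K_2$ when it is oriented.
This gives the other two cases of (M4).
For $E_6$, we bring $\theta J_1$ back to $J_1$ by Lemma~\ref{lem:E6}, and we obtain (M3).

If $\Delta$ contains both, the inclusion is $D_n+A_2\subset D_{n+3}$ or $D_5+A_2\subset E_8$.
Then $\theta$ preserves $K$, $K_1$ and $K_2$, and it is trivial on $\Delta$ when $K_1$ has type $D_5$.
So the marked diagram does not change. \qed

\subsection{Proof of Theorem~\ref{thm:DE}}\label{subsec:DEproof}
We write $K=K_1\sqcup K_2\sqcup K'$ as above.
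For $\tau=D_m$ or $E_m$ there are three families, and the moves do not mix them.

\smallskip
(a) \emph{$K_1$ has type $D_{m+5}$, $K_2$ has type $A_2$, and $K'=\emptyset$.}
All edges of a board lie in one component, so (M2) leaves one class on each board.
This family contributes $2$ to $D_{11}$, and $1$ to every other $D_m$ with $m\le17$.
It contributes nothing for $m\ge18$.

\smallskip
(b) \emph{$K_1$ has type $D_5$, $K_2$ has type $E_8$, and $K'=\emptyset$.}
Then $K_1$ is one of the four diagrams $D_5$ in $Y(K_2)\cong Y_E$.
They are equivalent under $\Aut(Y_E)$ and the admissible extensions to $E_6$.
This family contributes $1$ to $E_6$.

\smallskip
(c) \emph{$K_1$ has type $D_5$, $K_2$ has type $A_2$, and $K'$ has type $\tau$.}
First let $\tau$ be $D_4$ or $D_5$. Then $K'\subset\Sigma$ is unique modulo $P$.
The vertices of $\Sigma$ orthogonal to $K'$ form a cube with subdivided edges,
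from which two subdividing vertices are deleted if $\tau=D_5$.
This graph is connected and has a trivalent vertex.
Three slides around that vertex reverse the orientation, so there is one class.

In the remaining cases we fix $K'$ and regard $K_1\sqcup K_2$ as a subgraph of $Y(K')$.
The operations in Step~2 preserve $K'$ and the branch vertex $\beta$ of $K_1$.
So the $\Co$-orbit of $(K',\beta)$ is an invariant of the class.
The graphs $Y(K')$ listed in Section~\ref{subsec:marked} have the following properties.
\begin{itemize}
\item[(i)] The vertices orthogonal to a diagram $D_5$ form a graph with at most one component containing an edge.
For $Y_6$, $Y_7$ and $Y(E_6)$ this component is a $12$-cycle with paths attached.
In the other cases it is a path, possibly with leaves attached.
\item[(ii)] If two diagrams $D_5$ with the same branch vertex are each orthogonal to some edge,
then so is their union $E_6$.
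\item[(iii)] Apart from the graphs $Y_n$ with $n\ge16$,
every trivalent vertex is the branch vertex of a diagram $D_6$ orthogonal to some edge.
This includes $Y'_{16}$.
\end{itemize}
By (i) and (ii), the invariant determines the class up to the orientation.
By (iii), the orientation can be reversed, except perhaps in $Y_n$ with $n\ge16$.
For $n=16$ and $n=17$, take $K_1=\{y_{11},\dots,y_{14},z_{12}\}$ and $K_2=\{y_{n-9},y_{n-8}\}$.
The vertex $y_{n-10}$ joins $K_2$ and $K'$ into a diagram $D_{n+3}$, so the orientation can be reversed here too.
For $n\ge18$, the graph $Y_n$ contains no $D_5+A_2$.

The number of classes is therefore the number of orbits of trivalent vertices of $Y(K')$,
summed over the orbits of $K'$, where the $D_n$ with $n\ge18$ are left out.
Each graph has one such orbit, except $Y_{12}$, which has the two orbits $\{y_4\}$ and $\{y_{12}\}$.
For $D_{16}$ there are two graphs.
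So family (c) contributes $2$ to $D_{12}$ and to $D_{16}$,
and $1$ to every other $D_m$ with $m\le17$ and to each $E_m$.

\smallskip
Adding the contributions of (a), (b) and (c) gives the table. \qed

\end{document}
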